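\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox,float}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}

\title{Sublogarithmic Approximations and an Approximation Scheme for\\ Planar Length-Constrained Minimum Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Length-constrained minimum spanning tree (MST) asks for a lightest spanning tree of an $n$-node graph, with unrelated edge weights and lengths, that keeps all nodes within distance $h$ of a root. When the graph is planar and distance $(1+\eps)h$ is tolerated, the best known approximations are $O(\log^{1+\eps}n)$ in polynomial time and $O(\log n)$ in quasipolynomial time, both due to Hershkowitz and Huang.

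For every constant $\eps>0$ we improve the first ratio to $O(\log^{5/6}n\log\log n)$ and the second to $1+\eps$. Both algorithms are deterministic and also solve length-constrained Steiner tree. They use separators that are much lighter than the optimal tree, built from paths along which the exchange rate between weight and length grows. A variant gives a quasipolynomial-time approximation scheme for directed Steiner tree in planar graphs.
\end{abstract}

\tableofcontents

\section{Introduction}
A network that is cheap to build can be slow to use. \textbf{Length-constrained MST} models this tension with two edge functions. Its input is an $n$-node graph $G=(V,E)$, weights $w:E\to\mathbb{Z}_{\geq0}$, lengths $l:E\to\mathbb{Z}_{\geq0}$, a root $r$ and a bound $h\geq1$. A spanning tree is feasible if each of its paths from $r$ has length at most $h$, and $\OPT$ is the least weight of a feasible tree. In \textbf{length-constrained Steiner tree} only a given set $U$ of terminals must be reached. An $\alpha$-approximation with \textbf{length slack} $s$ returns a tree of weight at most $\alpha\cdot\OPT$ whose paths from $r$ have length at most $sh$.

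In general graphs, polynomial-time algorithms achieve ratio $O(n^\eps)$ with slack $1$ \cite{CCC} and ratio $O(\log n)$ with slack $O(\log n)$ \cite{MRS}. Hershkowitz and Huang \cite{HH} showed that ratio $O(\log^{2-\eps}n)$ with slack below $2$ is hard. For planar graphs, on the other hand, they obtained ratio $O(\log^{1+\eps}n)$ with slack $1+\eps$ in time $n^{O(1/\eps^2)}$, and ratio $O(\log n)$ with slack $1+o(1)$ in quasipolynomial time.

Subsequent work \cite{CJ,HHJK} treats directed and multicommodity problems on planar graphs, but does not improve these bounds. All of these planar algorithms pay about $\OPT$ or more at each level of a recursion. Without lengths, however, planar Steiner tree has a polynomial-time approximation scheme \cite{BKM}. This contrast suggests the following question.
\begin{quote}\centering
\textit{With length slack $1+\eps$, is a logarithmic loss in weight necessary in planar graphs?}
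\end{quote}

\subsection{Our Contributions}
We show that it is not. Our first result improves the main theorem of \cite{HH} to a sublogarithmic ratio.
\begin{tcolorbox}
\begin{theorem}\label{thm:poly}
For $\log^{-1/6}n\leq\eps\leq1$, planar length-constrained MST has a polynomial-time $O(\eps^{-1}\log^{5/6}n\log\log n)$-approximation with length slack $1+\eps$. The degree of the polynomial does not depend on $\eps$.
\end{theorem}
\end{tcolorbox}
\noindent This covers every constant $\eps$, and it gives ratio $o(\log n)$ even with slack $1+o(1)$. In quasipolynomial time the loss in weight almost disappears.
\begin{tcolorbox}
\begin{theorem}\label{thm:qptas}
For $0<\eps\leq1$, planar length-constrained MST has a $(1+\eps)$-approximation with length slack $1+\eps$ that runs in time $2^{O((\log n/\eps)^7)}$ times a polynomial in the input size.
\end{theorem}
\end{tcolorbox}
\noindent Both algorithms are deterministic, and we prove both theorems for length-constrained Steiner tree. Appendix~\ref{sec:dst} adapts the second algorithm to directed Steiner tree in planar graphs, where the best previous ratio for $k$ terminals is $O(\log k)$ \cite{FM}.

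The statement one would most like is Theorem~\ref{thm:qptas} in polynomial time. We neither prove nor refute it, and we do not remove the length slack. Theorem~\ref{thm:qptas} does show that, for constant $\eps$, achieving ratio and slack $1+\eps$ is not NP-hard unless NP has quasipolynomial-time algorithms.

\subsection{Overview and Intuition}
Let $T^*$ be an optimal tree, and think of length as travel time. In a region where $T^*$ has weight $W$, the algorithm of \cite{HH} pays about $W$ for a separator, and about $W$ again to connect it to the boundary of the region. We must avoid both payments.

\paragraph{Light Separators from Many Centers.} There are $t$ centers on $T^*$ such that every vertex of $T^*$ in the region is within weight $\rho\approx W/t$ of a center or of the boundary. A forest grown from the centers and the boundary has a balanced separator made of $O(\sqrt t)$ root paths, which we call spokes. We may therefore hope to pay about $W/\sqrt t$.

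\paragraph{Controlling Delays with Ages.} Rerouting $T^*$ through a separator delays it, and one root-to-leaf path can be rerouted very many times. Each delay must thus be small compared with the time travelled since the previous one. A fixed mixture of weight and length does not ensure this, because $T^*$ can have both fast heavy parts and slow light parts. We instead give each path an \emph{age}, which length increases additively and weight increases multiplicatively. A spoke of minimum age breaks into logarithmically many light pieces. Each piece is short compared with the time that $T^*$ spends on its last $\rho$ units of weight before entering the piece.

\paragraph{Paying for the Optimum Once.} We buy the pieces that $T^*$ meets and guess a time for each. Both sides of the separator may use a piece from that time onward, while one side inherits the duty of reaching it. We fulfil these duties only at the leaves of the recursion. Each duty costs an extra $\rho$, for a private copy of a subpath of $T^*$, and the slack on that subpath absorbs the length of the piece. With polylogarithmic $t$ this gives Theorem~\ref{thm:qptas}.

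\paragraph{Polynomial Time.} Naming a center takes $\log n$ bits, which is too many. We find the centers by trial and error instead. If the current separator is unsuitable, then some vertex on it witnesses this, and its approximate position along a spoke has a short description. In this way $D$ levels of recursion need only $O(D^6)$ bits. After every $D\approx\log^{1/6}n$ levels we fulfil all duties and cut the regions until each is bounded by $O(1)$ paths. This costs $O(\eps^{-1}\log\log n)\cdot\OPT$ and leaves only polynomially many possible subproblems.

\subsection{Additional Related Work}
\paragraph{Planar Length-Constrained Trees.} Figure~\ref{fig:related} compares our bounds with earlier ones.
\begin{figure}[H]
\centering\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}\hline
Approximation & Length Slack & Running Time & Citation\\\hline
$O(\log n)$ & $O(\log n)$ & polynomial & \cite{CJ} (directed)\\\hline
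$O(\log^2n/\eps)$ & $1+\eps$ & polynomial & \cite{HHJK} (directed, LP-competitive)\\\hline
$O(\log^{1+\eps}n)$ & $1+\eps$ & polynomial & \cite{HH}\\\hline
$O(\log n)$ & $1+o(1)$ & quasipolynomial & \cite{HH}\\\hline
$O(\log^{5/6}n\log\log n)$ & $1+\eps$ & polynomial & \textbf{Theorem~\ref{thm:poly}}\\\hline
$1+\eps$ & $1+\eps$ & quasipolynomial & \textbf{Theorem~\ref{thm:qptas}}\\\hline
\end{tabular}
\caption{Length-constrained MST in planar graphs, for constant $\eps$.}\label{fig:related}
\end{figure}

\paragraph{Origins of the Techniques.} Cutting a separator into pieces and guessing their arrival times is due to \cite{HH}. Ages refine the mixture metrics of \cite{MMP,HHZ,HH}, and our geometrically growing pieces resemble the portals of Thorup \cite{Tho}. Separators drawn from a Voronoi diagram of the unknown solution were developed by Marx and Pilipczuk \cite{MP} and used for approximation schemes in \cite{PLW}. For network design with a single metric, Cohen-Addad \cite{CA} obtains quasipolynomial-time schemes from guessed decompositions. In the same setting, Le \cite{Le} uses $O(\sqrt t)$ root paths of a forest with $t$ centers to get a cheap cut; Lemma~\ref{lem:forest} is a face version of his separator lemma. Alternately balancing a region and its boundary is a standard device \cite{KMS,HH}. Our search for centers is in the spirit of learning from counterexamples \cite{Ang}.

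\section{Preliminaries}
\paragraph{Conventions.} Graphs are simple and logarithms are binary. We solve a feasible instance of length-constrained Steiner tree with terminals $U$. Write $d_X$ for distance under $l$ within an edge set $X$. It suffices to find a light set $X$ with $d_X(r,u)$ small for all $u\in U$, since we can return a shortest path tree of $X$. It also suffices to prove our guarantees with $O(\eps)$ in place of $\eps$. We assume that $1/n\leq\eps\leq1/2$ and that $n$ exceeds a large absolute constant; when $\eps<1/n$ or $n$ is small, exhaustive search is fast enough.

\paragraph{Rounding.} Try every value $\omega$ for the largest edge weight in an optimal tree. If $\omega=0$, a shortest path tree of the edges of weight zero is optimal. Otherwise, delete the edges of weight above $\omega$ or length above $h$, and keep the component of $r$. We continue to use $n$ as an upper bound on the number of vertices, and we assume that at least three remain. Let $h'\in[2n/\eps,4n/\eps)$ be a power of two, and replace $w,l,h$ by
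\[
w'(e)=1+\left\lfloor\frac{n\,w(e)}{\eps\omega}\right\rfloor,\qquad l'(e)=1+\left\lfloor\frac{h'\,l(e)}{(1+\eps)h}\right\rfloor,\qquad h'.
\]
The optimal tree stays feasible because $n+h'/(1+\eps)\leq h'$. Translating a solution back loses a factor of at most $1+\eps$ in each guarantee. From now on, therefore, $G$ is connected, all weights and lengths are positive integers bounded by $\poly(n)$, and $h\leq\poly(n)$ is a power of two.

\paragraph{The Optimal Tree.} Fix an optimal tree $T^*$ of the rounded instance, rooted at $r$. For $v\in T^*$, let $\tau(v)=d_{T^*}(r,v)\leq h$ and let $e_v$ be the edge to the parent of $v$. We write $T^*[x,v]$ for the path between $x$ and $v$. A vertex counts as its own ancestor.

\paragraph{Regions.} Fix a plane triangulation $\hat G\supseteq G$ on the same vertices. A \emph{region} $R$ is a set of faces of $\hat G$. Its \emph{boundary} $\partial R$ consists of the edges with exactly one face in $R$, and their endpoints are the \emph{boundary vertices}. Every vertex has even degree in $\partial R$. A vertex other than $r$ is \emph{interior} if all its faces lie in $R$, and $I(R)$ is the set of interior vertices. Thus a vertex on a face of $R$ is the root, an interior vertex or a boundary vertex. A single face has no interior vertices.

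Give each edge one of its two faces as its \emph{home}, and let $W(R)$ be the weight of the edges of $T^*$ whose home is in $R$. This quantity is additive over disjoint regions. The home of $e_v$ is in $R$ whenever $v\in I(R)$.

\paragraph{Tools.} We use two classical facts. First, by the separator theorem of Lipton and Tarjan \cite{LT}, a planar graph on $s$ vertices has a tree decomposition of width $O(\sqrt s)$ that can be found in polynomial time. Second, the Dreyfus--Wagner dynamic program \cite{DW}, which also applies to digraphs, finds a lightest arborescence from a root to $q$ terminals in time $3^q$ times a polynomial.

\section{Length-Constrained Forest Separators}
This section constructs our separators. They have two parameters: a weight scale $\rho$, which is a power of two, and an integer $J\geq1$, which sets the time resolution $\lambda=h/2^J$. Throughout, $C=128$.

\subsection{Ages, Spokes and Pieces}
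\begin{definition}[Age]
A walk in $G$ with no edges has age $\lambda$. Appending an edge $e$ to a walk $P$ gives
\[
\age(Pe)=\age(P)+l(e)+\min\{\age(P),h\}\cdot w(e)/\rho.
\]
\end{definition}
\noindent Induction on the number of edges shows that, for a walk $P$ and a continuation $Q$,
\begin{align}
\age(P)&\leq\exp(w(P)/\rho)\cdot(\lambda+l(P)),\label{eq:mult}\\
\age(P)&\leq\lambda+l(P)+h\cdot w(P)/\rho,\label{eq:add}\\
\age(PQ)-\age(P)&\geq l(Q)+\min\{\age(P),h\}\cdot w(Q)/\rho.\label{eq:inc}
\end{align}

Given a nonempty set of \emph{centers}, the \emph{spoke} of a vertex $v$ is the walk of least age from a center to $v$, and $\age(v)$ is its age. We number the edges and break ties by the sum of $2^{\text{number}}$ over the edges of the walk. Appending an edge increases age and preserves the order of two walks. Hence spokes are unique simple paths, and every prefix of a spoke is a spoke. They form a spanning forest rooted at the centers, which Dijkstra's algorithm computes. Since a spoke is also the best walk from its own center, \emph{it is determined by its two ends, $\rho$ and $J$}.

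\begin{definition}[Pieces]
Consider the intervals $[x,(1+\eps/C)x)$ with $x=\lambda(1+\eps/C)^j\leq2Ch$ and $j=0,1,\dots$. A \emph{piece} of a spoke is a maximal nonempty subpath whose vertices all have their ages in one such interval.
\end{definition}
\begin{lemma}[Pieces Are Few, Short and Light]\label{lem:pieces}
A spoke has $O(J/\eps)$ pieces, and they contain all its vertices of age at most $2Ch$. If $v$ lies in a piece $B$, then $l(B)\leq(\eps/C)\age(v)$ and $w(B)\leq\rho$.
\end{lemma}
\begin{proof}
The first sentence follows from $h/\lambda=2^J$. Along a piece with interval starting at $x$, the age grows by at most $\eps x/C$. By \eqref{eq:inc}, $l(B)\leq\eps x/C$ and $w(B)\leq\rho\,\eps x/(C\min\{x,h\})\leq2\eps\rho\leq\rho$.
\end{proof}

\subsection{Splitting a Region}
Call nonnegative face weights $\mu$ \emph{spread} if their total is positive and no face has more than half of it.

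\begin{lemma}[Forest Separator]\label{lem:forest}
Let $F$ be a spanning forest of $\hat G$ with $s$ trees, and let $\mu$ be spread. In polynomial time we can find a set $A$ of faces, carrying between $1/3$ and $2/3$ of the total weight, such that $\partial A$ has $O(\sqrt s)$ edges outside $F$.
\end{lemma}
\begin{proof}
Let $H$ be the dual of $\hat G$ with the duals of the edges of $F$ deleted. It is planar, has maximum degree at most three, and is connected because $F$ is acyclic. Euler's formula gives $|E(H)|-|V(H)|=s-2$. So, after leaves are deleted repeatedly, at most $2s$ vertices of degree three remain. Thus $H$ arises from a planar multigraph on $O(s)$ vertices by subdividing edges and attaching trees. These operations do not raise the width of a tree decomposition above $\max\{\text{width},2\}$, so we can find a decomposition of $H$ of width $O(\sqrt s)$.

Some bag $S$ of this decomposition leaves components that each have at most half of the weight. Regard these components and the individual vertices of $S$ as items. If an item has at least $1/3$ of the weight, let it be $A$. Otherwise add items to $A$ until it has at least $1/3$. Every edge of $H$ leaving $A$ touches $S$, so there are at most $3|S|$ of them.
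\end{proof}

\begin{definition}[Segmented Region]
A region $R$ is \emph{segmented} if $\partial R$ is partitioned into paths, called \emph{segments}, whose internal vertices have degree two in $\partial R$. Each segment must be a single edge or a subpath of a spoke (for some centers and parameters). We write $c(R)$ for the number of segments.
\end{definition}
\noindent We use two kinds of face weights. \emph{Uniform weights} put one unit on each face of $R$, and are spread if $|R|\geq2$. For \emph{segment weights}, each segment puts one unit on the face of $R$ at its first edge, under any fixed orientation rule. These are spread if $c(R)\geq6$.

\begin{lemma}[Splitting a Region]\label{lem:split}
Let $R$ be segmented, let $t\geq\max\{2,c(R)\}$, and let $\mu$ be spread and supported on $R$. Take the spokes with centers $N\cup(V\setminus I(R))$, where $|N|\leq t$. In polynomial time we can compute a partition of $R$ into segmented regions $R_1,R_2$ and a set $\Sigma$ of $O(\sqrt t)$ spokes with the following properties.
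\begin{enumerate}
\item \textbf{Balanced}: $\mu(R_i)\leq\frac23\mu(R)$.
\item \textbf{Separation}: Call the vertices of $I(R)\setminus(I(R_1)\cup I(R_2))$ \emph{exposed}. Each lies on a spoke of $\Sigma$.
\item \textbf{Segments}: Each segment of $R_i$ is a subpath of a segment of $R$, a single edge, or a subpath of a spoke of $\Sigma$ whose internal vertices are exposed.
\item \textbf{Few segments}: $c(R_i)\leq c(R)+O(\sqrt t)$. For segment weights, $c(R_i)\leq\frac23c(R)+O(\sqrt t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the graph on $V\setminus I(R)$ formed by the edges that have a face outside $R$. Each of its components contains $r$ or a segment. Indeed, the vertices of a component with neither would have all their faces outside $R$, so the component would be closed under taking neighbors in $\hat G$ and would contain $r$. Let $F$ be the union of a spanning forest of this graph and the forest of spokes. Then $F$ is a spanning forest with at most $t+c(R)+1$ trees.

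Apply Lemma~\ref{lem:forest} and put $R_1=R\cap A$ and $R_2=R\setminus A$. This gives property 1. Call the $O(\sqrt t)$ edges of $\partial A\setminus F$ \emph{links}, and let $\Sigma$ consist of the spokes of their endpoints.

Call an edge of $\partial A$ \emph{new} if both its faces lie in $R$. We claim that every new edge $e$ is a link or lies on a spoke of $\Sigma$. If $e$ is not a link, it belongs to the forest of spokes. Let $V_e$ be the set of vertices whose spoke uses $e$. Then $e$ is the only edge of $F$ leaving $V_e$. An even number of edges of $\partial A$ leave $V_e$, so some link has an endpoint in $V_e$. This proves the claim. Every exposed vertex is on a new edge, so property 2 follows.

Let $Y$ consist of both ends of each spoke of $\Sigma$ and the vertices of degree at least three in the union of these spokes. Then $|Y|=O(\sqrt t)$, and cutting the union at $Y$ gives $O(\sqrt t)$ subpaths of spokes. An internal vertex of such a subpath is interior to $R$, and only its two edges on the subpath can belong to $\partial A$. By parity, each subpath lies wholly in $\partial A$ or shares no edge with it. The subpaths in $\partial A$ and the new links become segments of both $R_1$ and $R_2$.

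Finally, cut the segments of $R$ at $Y$. An internal vertex $y$ of a resulting part is a center and is not in $Y$, so it is on no new edge. The faces of $R$ at $y$ are consecutive, because $y$ has degree two in $\partial R$, and so they lie in the same $R_i$. Each part is therefore a segment of exactly one $R_i$. This gives property 3. A vertex of $Y$ cuts at most one segment, so $O(\sqrt t)$ segments are cut, into $O(\sqrt t)$ parts. Under segment weights, each uncut segment goes to the side that holds its unit of weight. Property 4 follows.
\end{proof}

\subsection{Finding Centers with Few Guesses}
Fix a region $R$ with $W(R)\leq t\rho$. We first describe the centers we would choose if we knew $T^*$.

\begin{lemma}[Anchors]\label{lem:anchors}
We can mark at most $t$ vertices of $T^*\cap I(R)$ so that the following holds. For $v\in T^*\cap I(R)$, let the \emph{anchor} $a(v)$ be the lowest ancestor of $v$ that is marked or not interior. Then $w(T^*[a(v),v])\leq\rho$.
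\end{lemma}
\begin{proof}
Process $T^*\cap I(R)$ from the bottom up. Let $g(x)$ be the largest weight of a downward path from $x$ whose other vertices are interior and unmarked. Mark $x$ if $g(x)+w(e_x)>\rho$. If $a(v)\neq v$, then the child $y$ of $a(v)$ towards $v$ is interior and unmarked, so $w(T^*[a(v),v])\leq g(y)+w(e_y)\leq\rho$. Charge each marked $x$ to $e_x$ and a path attaining $g(x)$. These edges have the form $e_y$ with $y\in I(R)$ and $a(y)=x$, so no edge is charged twice. Hence at most $W(R)/\rho\leq t$ vertices are marked.
\end{proof}

\noindent For $v\in T^*\cap I(R)$ define
\[
\Lambda(v)=\lambda+\tau(v)-\tau(a(v))\in[\lambda,2h).
\]
A set of centers \emph{covers} $v$ if $\age(v)\leq C\Lambda(v)$. We only need to cover the vertices that lie on the separator.

\begin{lemma}[Short List of Centers]\label{lem:list}
Given $R,\mu,t,\rho,J$ as in Lemma~\ref{lem:split}, we can list $2^{O(tJ\log(tJ))}$ sets $N$ of size at most $t$, in time $2^{O(tJ\log(tJ))}\poly(n)$. If $W(R)\leq t\rho$, then for some listed $N$, every vertex of $T^*\cap I(R)$ on a spoke of the resulting set $\Sigma$ is covered.
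\end{lemma}
\begin{proof}
We keep $N$ in $t$ slots, which start empty. An \emph{update} runs Lemma~\ref{lem:split} on the current $N$ and then chooses a slot, a spoke of $\Sigma$, a power of two $b\in[\lambda,h]$ and an integer $j\geq1$. It overwrites the slot with the first vertex of the spoke whose age lies in $[jb,(j+1)b)$, provided there is one. We list every $N$ reached by at most $t(J+1)$ updates whose integers $j$ have product at most
\[
M=\left(2(t+2)(2C)^J\right)^t.
\]
The number of sequences of $m$ positive integers with product at most $M$ is at most $M^2(\sum_j j^{-2})^m\leq M^22^m$. The other choices in an update have $\poly(tJ)$ possibilities. This gives the stated size, and depth-first search gives the stated time.

Now suppose that $W(R)\leq t\rho$, and reserve one slot for each marked vertex. As long as some spoke of $\Sigma$ contains an uncovered $v\in T^*\cap I(R)$, perform the following update. The anchor of $v$ is marked, since otherwise it would be a center and \eqref{eq:mult} would show that $v$ is covered. Use the slot of $a(v)$, this spoke, the power of two $b\in(\Lambda(v)/2,\Lambda(v)]$, and $j=\lfloor\age(v)/b\rfloor\geq1$. By \eqref{eq:inc}, the part of the spoke from the new center to $v$ has length at most $\Lambda(v)$ and weight at most $\rho$.

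Suppose that $v_0$ and $v$ cause consecutive updates of one slot. Just before the second update, there is a walk from the center in that slot to $v_0$, up $T^*$ to the common anchor, and down to $v$. It has weight at most $3\rho$, so \eqref{eq:mult} gives
\[
C\Lambda(v)<\age(v)\leq\exp(3)\cdot\big(2\Lambda(v_0)+\Lambda(v)\big).
\]
Hence $\Lambda(v)<\Lambda(v_0)/2$, and each slot is updated at most $J+1$ times. The same inequality shows that the second update has
\[
j\leq\frac{2\age(v)}{\Lambda(v)}\leq C\,\frac{\Lambda(v_0)}{\Lambda(v)}.
\]
For the first update of a slot, apply \eqref{eq:add} to the path of $T^*$ from the lowest non-interior ancestor of $v$. It gives $\age(v)\leq(t+2)h$, so $j\leq2(t+2)h/\Lambda(v)$. The product of the integers $j$ for one slot telescopes to at most $2(t+2)C^Jh/\lambda=2(t+2)(2C)^J$. The process therefore stops at a listed set.
\end{proof}

\section{From Separators to Length-Constrained Steiner Trees}
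Both of our algorithms are built from the same two moves. We describe the moves with guesses; an implementation tries all guesses and keeps the cheapest outcome.

\subsection{States and Moves}
A \emph{timed piece} is a piece $B$ with a time $\sigma(B)\in[0,(1+2\eps)h]$ that is a multiple of the $\lambda$ of its spoke. The time is a promise that all of $B$ will be within distance $\sigma(B)$ of $r$. A \emph{timed spoke} is a spoke on which some pieces are timed. Pieces of different spokes count as different even if they overlap. We also treat $\{r\}$ as a timed piece with time $0$.

\begin{definition}[State]
A \emph{state} $(R,\cQ,\cD)$ consists of a segmented region $R$, a set $\cQ$ of timed spokes and a set $\cD$ of \emph{pending} timed pieces. Its \emph{sources} are $\{r\}$ and the timed pieces on $\cQ$. An edge set \emph{serves} $B\in\cD$ if it contains a path $P$ from a vertex of some source $B'$ to a vertex of $B$ with
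\begin{equation}\label{eq:serve}
\sigma(B')+l(P)+l(B)<\sigma(B).
\end{equation}
\end{definition}
\noindent The path $P$ may use any part of $G$, and $B$ need not lie in $R$. In the initial state $R$ consists of all faces and $\cQ=\cD=\emptyset$.

\begin{tcolorbox}[colback=white]
\textbf{Split}, with parameters $t,J$ and face weights $\mu$.
\begin{enumerate}
\item Guess a power of two $\rho\in[1/t,2w(E)]$ and a set $N$ from the list of Lemma~\ref{lem:list}. Compute $R_1,R_2,\Sigma$ by Lemma~\ref{lem:split}.
\item Guess which pieces of the spokes in $\Sigma$ are timed, and their times. Reject if some exposed terminal lies in none of these timed pieces.
\item Buy these timed pieces and add them to $\cD$. Add the timed spokes to $\cQ$.
\item Guess a partition $\cD=\cD_1\cup\cD_2$. Continue with both states $(R_i,\cQ,\cD_i)$.
\end{enumerate}
\textbf{Settle.}
\begin{enumerate}
\item Buy a lightest edge set that serves every piece of $\cD$. Reject if there is none.
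\item Guess $\cQ'\subseteq\cQ$ with $|\cQ'|\leq3c(R)$. Continue with $(R,\cQ',\emptyset)$.
\end{enumerate}
\end{tcolorbox}

A \emph{phase} is a binary tree of splits with a common $J$, starting from a state with $\cD=\emptyset$ and followed by a settle at each leaf. A \emph{schedule} uses the segmented regions seen on the current branch to choose the next move and its parameters. It ends a branch only after settling a single face. A \emph{run} is the tree of moves that results from fixing all guesses. It \emph{succeeds} if no move rejects, and its \emph{cost} is the total weight of its purchases, counted with multiplicity. Our schedules always have $t,2^J\leq\poly(n)$.

\subsection{Analysis}
\begin{lemma}[Feasibility]\label{lem:feasible}
The edges $X$ bought by a successful run satisfy $d_X(r,u)\leq(1+2\eps)h$ for all $u\in U$.
\end{lemma}
\begin{proof}
Every timed piece other than $\{r\}$ is bought, and is later served from a source with a strictly smaller time. By induction on the time and \eqref{eq:serve}, every vertex $v$ of a timed piece $B$ has $d_X(r,v)\leq\sigma(B)$. Each terminal other than $r$ is interior to the initial region and to no final one. It is therefore exposed by some split, and lies in a timed piece.
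\end{proof}

\begin{lemma}[A Cheap Run]\label{lem:cheap}
Suppose that a schedule has at most $p$ phases on every branch and meets the hypotheses of Lemma~\ref{lem:split} at every split. Suppose also that the splits of any one phase produce at most $\eps2^J/(3p)$ pieces in total. Then some successful run has cost at most
\[
\sum_{\text{settles}}W(R)+\sum_{\text{splits}}O\!\left(\frac{J}{\eps\sqrt t}\right)W(R),
\]
where $R,t,J$ denote the region and parameters of each move.
\end{lemma}
\begin{proof}
We fix the guesses in three steps and then check the settles.

\textbf{Regions.} At a split of $R$, let $\rho$ be the least power of two that is at least $\max\{W(R),1\}/t$. Choose $N$ as in Lemma~\ref{lem:list}. This determines all regions, spokes and pieces of the run, independently of the other guesses.

\textbf{Times.} At a split of $R$, time exactly those pieces $B$ that meet $T^*\cap I(R)$. Let $v_B$ be a vertex of $B\cap T^*\cap I(R)$ with least $\tau$. Every vertex of $T^*\cap I(R)$ on a spoke of $\Sigma$ is covered, so it has age at most $2Ch$ and lies in a timed piece of that spoke. In particular, no split rejects.

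Put $\Delta=\eps h/p$, and consider a phase that has $i$ earlier phases on its branch. Sort all pieces timed during this phase by $\tau(v_B)$, breaking ties arbitrarily, and let $k(B)\geq1$ be the position of $B$. By hypothesis, $3\lambda k(B)\leq\Delta$. Let $\sigma(B)$ be
\[
(1+\eps)\tau(v_B)+i\Delta+3\lambda k(B)
\]
rounded down to a multiple of $\lambda$. Then $\sigma(B)\leq(1+\eps)\tau(v_B)+(i+1)\Delta\leq(1+2\eps)h$.

\textbf{Passing on spokes and pieces.} Each boundary vertex $x\neq r$ of a region was exposed by a unique earlier split on the branch. Call a spoke of that split's set $\Sigma$ a \emph{birth spoke} of $x$ if it contains $x$. We maintain two conditions:
\begin{itemize}
\item $\cQ$ contains a birth spoke of every boundary vertex other than $r$;
\item for each segment with internal vertices, one spoke of $\cQ$ is a birth spoke of all of them.
\end{itemize}
Splits preserve these conditions by properties 2 and 3 of Lemma~\ref{lem:split}. A settle preserves them by keeping at most three spokes for each segment: one for its internal vertices and one for each end.

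For a piece $B$ timed at a split of $R$, let $z_B$ be the highest vertex of $T^*[a(v_B),v_B]$ in $I(R)$, where the anchor is that of this split. Thus $z_B$ is the anchor if the anchor is marked, and is a child of the anchor otherwise. The home of $e_{z_B}$ is in $R$. While $B$ is pending, always pass it to the side containing this home.

\textbf{Serving the pieces.} Suppose that $B$ is pending at a settle of $R'$. Write $v=v_B$, $z=z_B$ and $k=k(B)$. Let $x$ be the lowest proper ancestor of $z$ that is not in $I(R')$. All edges of $T^*[x,z]$ have their homes in $R'$, so $x$ is the root or a boundary vertex of $R'$. Moreover $\tau(x)<\tau(v)$. Also $x$ is an ancestor of $a(v)$: either $z=a(v)$, or $a(v)$ is the parent of $z$ and is already not interior to $R\supseteq R'$.

We claim that $x$ lies in a source $B'$ with
\begin{equation}\label{eq:source}
\sigma(B')\leq(1+\eps)\tau(x)+i\Delta+3\lambda(k-1).
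\end{equation}
This is clear if $x=r$. Otherwise let $B'$ be the piece containing $x$ on a birth spoke of $x$ in $\cQ$. It is timed, and $\tau(v_{B'})\leq\tau(x)<\tau(v)$. If $B'$ belongs to the current phase, then $k(B')\leq k-1$. If it belongs to an earlier phase, then $\sigma(B')\leq(1+\eps)\tau(x)+i\Delta$. In both cases \eqref{eq:source} holds.

Since $v$ is covered, Lemma~\ref{lem:pieces} gives $l(B)\leq\eps\Lambda(v)\leq\lambda+\eps(\tau(v)-\tau(x))$. Together with \eqref{eq:source}, this yields
\[
\sigma(B')+l(T^*[x,v])+l(B)\leq(1+\eps)\tau(v)+i\Delta+3\lambda k-2\lambda<\sigma(B).
\]
So $T^*[x,v]$ serves $B$, and no settle rejects.

\textbf{Weight.} By the above, all pieces pending at $R'$ are served by the edges of $T^*$ with homes in $R'$, together with the paths $T^*[z_B,v_B]$. Charge $W(R')$ to the settle. Charge $B$ and $T^*[z_B,v_B]$ to the split that created $B$. Each of the two weighs at most $\rho$, by Lemmas~\ref{lem:pieces} and~\ref{lem:anchors}. A split of $R$ times $O(\sqrt t\,J/\eps)$ pieces. If it times any, then $W(R)\geq1$ and $\rho<2W(R)/t$. Its total charge is therefore $O(J/(\eps\sqrt t))\,W(R)$.
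\end{proof}

\begin{lemma}[Runtime of a Phase]\label{lem:time}
Consider a phase of depth at most $d$, where $d\geq1$, whose splits have first parameter at most $t$ and which starts with $|\cQ|=O(t)$. Put
\[
\Gamma=d\left(tJ\log(tJ)+\sqrt t\,J(J+d)/\eps+\log\log n\right).
\]
Its cheapest guesses can be found in time $2^{O(\Gamma)}\poly(n)$, using $2^{O(\Gamma)}$ queries for the cheapest continuation from a state at the end of the phase.
\end{lemma}
\begin{proof}
Throughout the phase, $|\cD|=O(d\sqrt t\,J/\eps)$ and $|\cQ|=O(t+d\sqrt t)$. A split has $O(\log n)$ choices of $\rho$, $2^{O(tJ\log(tJ))}$ choices of $N$, $2^{O(\sqrt tJ^2/\eps)}$ choices of times and $2^{|\cD|}$ partitions. For each choice, the two sides are optimized independently. A settle has at most $2^{|\cQ|}$ choices. The search tree thus has size $2^{O(\Gamma)}$.

It remains to compute the purchase in a settle. All times and lengths are multiples of a common unit of size at least $1/\poly(n)$. Build a digraph with a node $(v,\theta)$ for every vertex $v$ and every multiple $\theta\in[0,2h]$ of this unit. For each edge $uv$, in both directions, add arcs $(u,\theta)\to(v,\theta+l(uv))$ of weight $w(uv)$. Add a new root, with free arcs to $(v,\sigma(B'))$ for all sources $B'$ and $v\in B'$. For each $B\in\cD$ add a terminal, with free arcs from all $(v,\theta)$ with $v\in B$ and $\theta+l(B)<\sigma(B)$.

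An arborescence reaching these terminals projects to an edge set of no greater weight that serves $\cD$. Conversely, given a set that serves $\cD$, its forest of earliest arrivals from the sources uses each edge at most once. This forest gives an arborescence of no greater weight. Dreyfus--Wagner therefore computes the purchase in time $3^{|\cD|}\poly(n)$.
\end{proof}

\section{A $1+\eps$ Approximation with $1+\eps$ Length Slack}\label{sec:qptas}
The approximation scheme uses just one phase, so it pays for $T^*$ just once.

\begin{proof}[Proof of Theorem~\ref{thm:qptas}]
Let $t=\lceil(\log n/\eps)^4\rceil$ and $J=\lceil6\log n\rceil$. Split with uniform weights until each region is a single face, and then settle. There are fewer than $2n$ splits, and the depth is $d=O(\log n)$. By induction along a branch, every region has $c(R)=O(d\sqrt t)\leq t$, so Lemma~\ref{lem:split} applies. Since $\eps\geq1/n$, the number of pieces is
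\[
O(n\sqrt t\,J/\eps)=O(n^4\log^3n)\leq\eps2^J/3.
\]
Hence Lemma~\ref{lem:cheap} applies with $p=1$. The settled regions are disjoint, as are the regions at any one depth. The cheapest successful run thus costs at most
\[
\OPT+O\!\left(\frac{dJ}{\eps\sqrt t}\right)\OPT=(1+O(\eps))\OPT.
\]
It has slack $1+2\eps$ by Lemma~\ref{lem:feasible}. Lemma~\ref{lem:time} finds it with $\Gamma=O((\log n/\eps)^7)$.
\end{proof}

\section{A Sublogarithmic Approximation in Polynomial Time}
We now use many short phases and memoize between them. Put
\[
D=\lceil\log^{1/6}n\rceil,\qquad t_0=\lceil D^4/\log D\rceil,
\]
and note that $1/\eps=O(D)$. Choose a constant $c_0\geq6$ so large that, whenever $c(R)>c_0$, Lemma~\ref{lem:split} with segment weights and $t=c(R)$ gives $c(R_i)\leq\frac34c(R)$. Let $K$ be a sufficiently large constant.

\begin{tcolorbox}[colback=white]
\textbf{Main Algorithm.} Starting from the initial state, repeat the following \emph{round} on every branch until its region is a single face.
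\begin{enumerate}
\item \textbf{Shrinking phase.} Split with uniform weights, $t=t_0$ and $J=2D$, until depth $D$ or a single face is reached. Settle.
\item \textbf{Simplifying phase.} While $c(R)>c_0$, split with segment weights, $t=c(R)$ and $J=\lceil K\log D\rceil$. Settle.
\end{enumerate}
Store the cheapest continuation from each state at which a round starts.
\end{tcolorbox}

A round starts with $c(R)\leq c_0$. During its shrinking phase, $c(R)\leq c_0+O(D\sqrt{t_0})\leq t_0$, so Lemma~\ref{lem:split} applies throughout. The simplifying phase then has depth at most $\lceil\log_{4/3}t_0\rceil=O(\log D)$. Each round ends in a single face or multiplies the number of faces by at most $(2/3)^D$. A branch therefore has at most $p=O(\log n/D)=O(D^5)$ phases.

\begin{lemma}[Runtime]\label{lem:polytime}
The main algorithm runs in time $n^{O(1)}$, with an absolute constant in the exponent.
\end{lemma}
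\begin{proof}
For a shrinking phase, Lemma~\ref{lem:time} has
\[
\Gamma=O\!\left(D\cdot\left(t_0D\log D+\sqrt{t_0}\,D^2/\eps\right)\right)=O(D^6)=O(\log n).
\]
For a simplifying phase it has $\Gamma=O(D^4\log^2D)$. So a round takes polynomial time, apart from its queries to later rounds, which concern strictly smaller regions.

It remains to count the states at which a round can start. Such a state has at most $c_0$ segments, at most $3c_0$ timed spokes and no pending pieces. A spoke is determined by its two ends, $\rho$ and $J$. Its pieces can be timed in $2^{O(J^2/\eps)}=2^{O(D^3)}\leq\poly(n)$ ways. A segment is an edge, or is determined by a spoke and two vertices. The segments determine the region up to complementation. Hence there are $\poly(n)$ such states. The cheapest continuation depends only on the state, so each is computed once.
\end{proof}

\begin{lemma}[Weight]\label{lem:polyweight}
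Some successful run of the main algorithm costs $O(\eps^{-1}\log^{5/6}n\log\log n)\cdot\OPT$.
\end{lemma}
\begin{proof}
A shrinking phase produces at most $2^D\poly(D)$ pieces, which is at most $\eps2^{2D}/(3p)$ for large $n$. A simplifying phase produces at most $K\cdot D^{O(1)}$ pieces, where the exponent does not depend on $K$. This is at most $\eps D^K/(3p)$ for large $K$. So Lemma~\ref{lem:cheap} applies.

The bound in that lemma is a sum over the edges of $T^*$, and an edge contributes only along the branch that contains its home. Consider one round on this branch. Per unit of weight, its two settles contribute $2$, and its shrinking splits contribute
\[
O\!\left(\frac{D\cdot2D}{\eps\sqrt{t_0}}\right)=O\!\left(\frac{\sqrt{\log D}}{\eps}\right).
\]
Its simplifying splits contribute $O(\eps^{-1}\log D)\sum c(R)^{-1/2}$. This is $O(\eps^{-1}\log D)$, because $c(R)$ decreases geometrically. Summing over the $O(\log n/D)$ rounds proves the lemma.
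\end{proof}

\noindent Lemmas~\ref{lem:feasible}, \ref{lem:polytime} and~\ref{lem:polyweight} together prove Theorem~\ref{thm:poly}.

\appendix
\section{A Variant for Planar Directed Steiner Tree}\label{sec:dst}
In directed Steiner tree there are no lengths, and we seek a lightest arborescence from $r$ that reaches every terminal. A directed spoke can only be entered at its start, so we need a forest in which the center of a spoke comes earlier in $T^*$ than the vertices it serves. We build one by region growing \cite{GVY}, carried out in a topological order of $T^*$.

\begin{theorem}
For $0<\eps\leq1$, directed Steiner tree in planar digraphs has a deterministic $(1+\eps)$-approximation that runs in time $2^{(\log n/\eps)^{O(1)}}$ times a polynomial in the input size.
\end{theorem}
\begin{proof}
Round the weights as before, discard the vertices that $r$ cannot reach, and let $\hat G$ triangulate the underlying simple graph. An arc has the home of its underlying edge. Take $t$ as in Section~\ref{sec:qptas} and multiply all weights by $t$. Let $L=O(\log n)$ be an integer with $2^L>w(E)$. Now let $\tau$ number the vertices of an optimal arborescence $T^*$ by $0,1,2,\dots$, with parents before children.

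\textbf{The algorithm.} We use the single phase of Section~\ref{sec:qptas}, with the following changes. A timed piece is a directed path with a time in $\{0,\dots,n\}$. It is served by a directed path to its first vertex from a source with a strictly smaller time. A settle buys a lightest set of at most three arcs that serves $\cD$.

A split guesses an ordered list of \emph{seeds}, each with an integer radius of size $\poly(n)$. Every source gives one seed, namely its set of non-interior vertices, with the time of the source. In addition there are at most $t$ \emph{vertex seeds}, each an interior vertex with a guessed time.

We process the seeds in order. A seed \emph{captures} every uncaptured interior vertex that it can reach by a directed path whose weight is at most its radius and whose vertices after the first are interior and uncaptured. A vertex seed must be uncaptured when its turn comes, and it captures itself. Shortest such paths form a forest. Attach the remaining interior vertices to it arbitrarily, using edges of $\hat G$. The result is a spanning forest rooted at the vertex seeds and the non-interior vertices, and we call its root paths spokes. The proof of Lemma~\ref{lem:split} uses nothing more about spokes, so we apply it to this forest.

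On each spoke of $\Sigma$ that has captured vertices, the prefix ending at the last of them is a directed path from a single seed. We buy this prefix as a timed piece, with the time of that seed. It becomes pending only if the seed is a vertex seed; otherwise it starts on an older source with the same time. As before, we guess how to divide the pending pieces, and we require every exposed terminal to lie in a timed piece.

Induction on the time, and then on the depth of creation, shows that in a successful run all vertices of all timed pieces are reachable from $r$. A state has $O(\sqrt t\log n)$ sources, so a split has $n^{O(t)}$ choices. This gives the claimed running time.

\textbf{A cheap run.} We maintain that each $x\in T^*$ that is the root or a boundary vertex lies in a source of time at most $\tau(x)$. At a split of $R$, order the seeds as follows. For $j=0,1,\dots,n$, first take the sources of time $j$. Then take the vertex of $T^*$ numbered $j$ as a vertex seed of time $j$, if it is interior and still uncaptured. Every $v\in T^*\cap I(R)$ is captured by a seed of time at most $\tau(v)$. Hence the invariant is preserved and no split rejects.

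We next choose the radii. If $W(R)=0$, then $T^*$ has no interior vertex and radius zero suffices. Otherwise put $\rho=LW(R)/t$, which is an integer and at least $L$. Say that a seed \emph{reaches} the vertices that it contains or captures. For the current seed, let $\delta$ denote distance from it along the permitted paths. Consider the arcs $(y,u)$ of $T^*$ such that $u\in I(R)$ and no earlier seed reached $y$. For an integer $i\geq0$, let $\cut(i)$ count those with $\delta(y)\leq i<\delta(y)+w(y,u)$, and put $\vol(i)=\sum_{i'<i}\cut(i')\leq W(R)$.

Some $i\leq\rho$ has $\cut(i)\leq(L/\rho)\vol(i)$. Otherwise $\vol(1)\geq1$ and $\vol(\rho+1)\geq(1+L/\rho)^\rho\geq2^L>W(R)$. Use this $i$ as the radius. An arc contributes to the chosen $\vol(i)$ only for the first seed that reaches its tail, and it contributes at most its weight. The chosen values $\cut(i)$ therefore sum to at most $(L/\rho)W(R)=t$.

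If $u$ is a vertex seed, then its parent $y$ was reached earlier, by the ordering and the invariant. The first seed to reach $y$ did not capture $u$, so its cut counts the arc $(y,u)$. Thus there are at most $t$ vertex seeds, as required.

Pass a pending piece with vertex seed $u$ to the side that contains the home of $e_u$. At the final face, the parent of $u$ lies in a source of time less than $\tau(u)$, so the arc $e_u$ serves the piece. A face is home to at most three arcs of $T^*$, so no settle rejects, and the settles cost at most $\OPT$ in total. A split costs $O(\rho\sqrt t)=O(L/\sqrt t)\,W(R)$. Over the $O(\log n)$ levels, the splits cost $O(\eps)\OPT$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ang} D. Angluin. Queries and concept learning. \emph{Machine Learning}, 1988.
\bibitem{BKM} G. Borradaile, P. Klein and C. Mathieu. An $O(n\log n)$ approximation scheme for Steiner tree in planar graphs. \emph{ACM Transactions on Algorithms}, 2009.
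\bibitem{CCC} M. Charikar, C. Chekuri, T. Cheung, Z. Dai, A. Goel, S. Guha and M. Li. Approximation algorithms for directed Steiner problems. \emph{Journal of Algorithms}, 1999.
\bibitem{CJ} C. Chekuri and R. Jain. Length-constrained network design in planar digraphs. \emph{APPROX/RANDOM}, 2026. arXiv:2607.25811.
\bibitem{CA} V. Cohen-Addad. Bypassing the surface embedding: approximation schemes for network design in minor-free metrics. \emph{STOC}, 2022.
\bibitem{DW} S. E. Dreyfus and R. A. Wagner. The Steiner problem in graphs. \emph{Networks}, 1971.
\bibitem{FM} Z. Friggstad and R. Mousavi. An $O(\log k)$-approximation for directed Steiner tree in planar graphs. \emph{ICALP}, 2023. arXiv:2302.04747.
\bibitem{GVY} N. Garg, V. V. Vazirani and M. Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. \emph{SIAM Journal on Computing}, 1996.
\bibitem{HHZ} B. Haeupler, D E. Hershkowitz and G. Zuzic. Tree embeddings for hop-constrained network design. \emph{STOC}, 2021.
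\bibitem{HH} D E. Hershkowitz and R. Z Huang. Planar length-constrained minimum spanning trees. arXiv:2510.09002, 2025.
\bibitem{HHJK} D E. Hershkowitz, R. Z Huang, R. Jain and M. Korimilli. A little length slack goes a long way in planar length-constrained network design. arXiv:2611.17201, 2026.
\bibitem{KMS} P. Klein, S. Mozes and C. Sommer. Structured recursive separator decompositions for planar graphs in linear time. \emph{STOC}, 2013.
\bibitem{Le} H. Le. Planar graphs embed into graphs with treewidth $O(\log n/\eps)$. arXiv:2611.31072, 2026.
\bibitem{LT} R. J. Lipton and R. E. Tarjan. A separator theorem for planar graphs. \emph{SIAM Journal on Applied Mathematics}, 1979.
\bibitem{MRS} M. V. Marathe, R. Ravi, R. Sundaram, S. S. Ravi, D. J. Rosenkrantz and H. B. Hunt III. Bicriteria network design problems. \emph{Journal of Algorithms}, 1998.
\bibitem{MP} D. Marx and M. Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. \emph{ESA}, 2015. arXiv:1504.05476.
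\bibitem{MMP} A. Meyerson, K. Munagala and S. Plotkin. Cost-distance: two metric network design. \emph{SIAM Journal on Computing}, 2008.
\bibitem{PLW} M. Pilipczuk, E. J. van Leeuwen and A. Wiese. Quasi-polynomial time approximation schemes for packing and covering problems in planar graphs. \emph{ESA}, 2018. arXiv:1807.07626.
\bibitem{Tho} M. Thorup. Compact oracles for reachability and approximate distances in planar digraphs. \emph{Journal of the ACM}, 2004.
\end{thebibliography}

\end{document}
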